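\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Symmetry and symmetry breaking in a sub-spherical sector]{Symmetry and symmetry breaking for positive solutions of mixed boundary value problems in a sub-spherical sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta u+f(u)=0$, with $f$ locally Lipschitz, in a planar domain bounded by a Dirichlet circular arc of central angle $\alpha$ and two equal Neumann segments meeting at an angle $\beta<\pi$. Yao proved that they are even and monotone if $\beta<\alpha\le\pi$ and $\beta\le2\pi/3$, and left larger openings undecided. We prove this for every $\beta<\pi$, and we allow general symmetric monotone curves in place of the arc. We also show that the remaining hypothesis $\alpha\le\pi$ is optimal: whenever $\beta<\pi<\alpha$, some nonlinearity admits a positive solution that is not even. The proof of symmetry uses no moving planes. It compares the Rellich flux of the solution with the fluxes of two lower envelopes.
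\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega$ be a bounded planar domain whose boundary is split into a closed part $\Gamma_D$ and its complement $\Gamma_N$. We consider the problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u+f(u)=0,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\Gamma_D,\\
\partial u/\partial n=0&\text{on }\Gamma_N,
\end{cases}
\end{equation}
where $n$ is the outer normal and $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$. No sign or growth condition is imposed on $f$.

If $\Gamma_N$ is empty, the method of moving planes \cite{Ser71,GNN79,BN91} shows that $u$ is even in every direction in which $\Omega$ is convex and symmetric. A Neumann boundary can destroy this property, because solutions may concentrate on it \cite{NT91}. Berestycki and Pacella \cite{BP89} nevertheless obtained radial symmetry in convex spherical sectors with Neumann conditions on the flat sides. Later work treats super-spherical sectors \cite{YCG21}, triangles \cite{LY24} and kites \cite{MY26}. For concavity of the torsion function and the ground state in related domains, see \cite{BF26}.

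Our concern is the sub-spherical sector, in which the Neumann sides meet the Dirichlet arc at obtuse angles. Let $\alpha$ be the central angle of the arc and $\beta$ the angle between the sides, with $0<\beta<\alpha\le\pi$. Chen, Li and Yao \cite{CLY21} proved symmetry and monotonicity when $\alpha+\beta\le\pi$ and $\alpha/3\le\beta\le\pi/3$. Yao \cite[Theorem 1.1]{Yao26} weakened these conditions to $\beta\le2\pi/3$, which is the best result known to us, and stated that the case $\beta>2\pi/3$ is open. We settle that case, and we determine exactly for which $\alpha$ symmetry holds.

\subsection{Problem setting and main results}
Throughout the paper,
\[
0<\beta<\pi,\qquad s=\sin\tfrac\beta2,\qquad c=\cos\tfrac\beta2,\qquad \kappa=c/s .
\]
For $\alpha\in(0,2\pi)$ let $\Gamma_D=\{(\cos t,\sin t):|t|\le\alpha/2\}$. This arc has center $O=(0,0)$ and endpoints $P_\pm=(\cos\frac\alpha2,\pm\sin\frac\alpha2)$. Put
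\[
V=(a,0),\qquad a=\cos\tfrac\alpha2-\kappa\sin\tfrac\alpha2 ,
\]
and let $\Sigma=\Sigma_{\alpha,\beta}$ be the domain enclosed by $\Gamma_D$ and the segments $VP_\pm$. Its angle at $V$ is $\beta$. It is called sub-spherical if $\beta<\alpha$. As in \cite{Yao26}, solutions of \eqref{eq:main} belong to $C^2(\Omega)\cap C(\overline\Omega)\cap C^1(\Omega\cup\Gamma_N)$. By even reflection they are $C^2$ up to the two open Neumann sides.

\begin{thm}\label{thm:sym}
Let $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$, $0<\beta<\pi$ and $0<\alpha\le\pi$. Every solution of \eqref{eq:main} in $\Omega=\Sigma_{\alpha,\beta}$ satisfies:
\begin{enumerate}[label={\rm(\roman*)}]
\item $u(x_1,-x_2)=u(x_1,x_2)$ in $\Omega$;
\item $x_2u_{x_2}<0$ in $\Omega\cap\{x_2\ne0\}$;
\item $u_{x_1}<0$ in $\Omega$.
\end{enumerate}
\end{thm}

This covers the whole range $0<\beta<\alpha\le\pi$. For $\alpha>\pi$, property (iii) is plainly incompatible with the Dirichlet condition. The next result shows that (i) is lost at the same threshold, although $\Sigma$ stays convex as long as $\alpha\le\pi+\beta$.

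\begin{thm}\label{thm:break}
Let $0<\beta<\pi<\alpha<2\pi$. There is a convex, piecewise linear function $f$ for which \eqref{eq:main} has a solution in $\Sigma_{\alpha,\beta}$ that is not even in $x_2$.
\end{thm}

Thus, for each $\beta<\pi$, \emph{all solutions are even for all $f$ if and only if $\alpha\le\pi$}.

The circular shape of $\Gamma_D$ plays no role in Theorem \ref{thm:sym}. Let $b>0$, and let $g:[0,b]\to\R$ be continuous and nonincreasing, with $g(b)\ge\kappa b$ and $g(t)\ge g(0)-Mt$ for some $M>0$. Set
\begin{equation}\label{eq:dom}
\begin{gathered}
\Omega=\{x:\ |x_2|<b,\ \kappa|x_2|<x_1<g(|x_2|)\},\\
\Gamma_N=\{x:\ |x_2|<b,\ x_1=\kappa|x_2|\},\qquad \Gamma_D=\partial\Omega\setminus\Gamma_N .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:gen}
Let $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$ and $0<\beta<\pi$. Every solution of \eqref{eq:main} in the domain \eqref{eq:dom} satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
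\end{thm}

Theorem \ref{thm:sym} follows by moving $V$ to the origin and taking $b=\sin(\alpha/2)$ and $g(t)=\sqrt{1-t^2}-a$. The choice $g\equiv\kappa b$ recovers the isosceles triangle of \cite{LY24}.

\subsection{Ideas of the proof}
Let $F(t)=\int_0^tf$. For a unit vector $e$ and a function $z$, put
\begin{equation}\label{eq:J}
J_e[z]=(\partial_ez)\nabla z+\big(F(z)-\tfrac12|\nabla z|^2\big)e .
\end{equation}
This field is divergence free when $z$ is a solution, which is the identity of Rellich \cite{Rel40}. Its divergence is nonnegative when $z$ is a supersolution that decreases in the direction $e$.

Since $u$ is not known to be monotone, we build monotone functions from it. In the upper half of $\Omega$, let $v$ be the minimum of $u$ over the vertical segment from a point to its mirror image, and let $w$ be the running minimum of $v$ along horizontal lines. We then compare $sJ_{e_2}[v]+cJ_{e_1}[w]$, slightly corrected, with the flux of $u$ parallel to the Neumann side. With the weights $s$ and $c$, the boundary terms containing $F$ cancel. All remaining terms have the same sign, so all of them vanish.

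The argument was suggested by Brock's continuous Steiner symmetrization \cite{Bro00}, performed along translates of $\Gamma_N$, but it uses no rearrangement. One-sided difference quotients, in the spirit of \cite{Sav98}, take care of the Dirichlet boundary. As in \cite{Yao26}, we use the local theory of Hartman and Wintner \cite{HW53}.

For Theorem \ref{thm:break}, the key fact is that $O$ is a strict local maximum of the distance to $\Gamma_D$ once $\alpha>\pi$. This allows a peak to sit near $O$. Its tail creates a local maximum along each Neumann side, and we place a second peak near only one of them. The peaks are produced by the vorticity method of Turkington \cite{Tur83}.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains a gradient bound and some facts on zero sets. Section \ref{sec:env} introduces the envelopes and their flux inequalities. Theorem \ref{thm:gen} is proved in Section \ref{sec:sym}, and Theorem \ref{thm:break} in Section \ref{sec:break}.

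\section{Some preliminaries}\label{sec:pre}

Until the end of Section \ref{sec:sym}, $u$ is a solution in the domain \eqref{eq:dom}. We write
\[
\CC=\{x_1>\kappa|x_2|\},\qquad \Omega_N=\Omega\cup\Gamma_N,\qquad \tau=(c,s),\qquad \nu=(-s,c).
\]
The sets $\CC^+$, $\Omega^+$ and $\Gamma_N^+$ are the parts of $\CC$, $\Omega$ and $\Gamma_N$ where $x_2>0$. Thus $\tau$ is tangent to $\Gamma_N^+$ and $\nu$ is its outer normal. We extend $u$ by zero to $\overline\CC$. The function $\bar u(x)=u(x_1,-x_2)$ is also a solution, and \emph{$U$ always denotes either $u$ or $\bar u$}. In these sections, subscripts $1,2,e,\tau,\nu$ on scalar functions denote derivatives. Finally, $t^\pm=\max\{\pm t,0\}$.

\subsection{The gradient near the Dirichlet boundary}
For $x,y\in\overline\CC$, write $y\preceq x$ if $y_1\le x_1$ and $|y_2|\le|x_2|$. For $x\in\Omega_N$ put
\[
\delta(x)=\sup\{t>0:\ (x_1,|x_2|)+t\tau\in\Omega_N\}.
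\]
The monotonicity of $g$ gives
\begin{equation}\label{eq:order}
x\in\Omega_N,\ y\preceq x\quad\Longrightarrow\quad y\in\Omega_N,\ \delta(y)\ge\delta(x).
\end{equation}
Consequently
\begin{equation}\label{eq:ball}
\overline\CC\cap B\big(x,\min\{s,c\}\delta(x)\big)\subset\Omega_N ,
\end{equation}
and $\{\delta\ge\rho\}$ is relatively compact in $\Omega_N$ for each $\rho>0$.

\begin{lma}\label{lma:grad}
There are $\theta\in(0,1/2)$ and $C>0$ such that $|\nabla u|\le C\delta^{-\theta}$ in $\Omega_N$.
\end{lma}

\begin{proof}
Let $x\in\Omega_N$. We may assume $x_2\ge0$. Put $p=x+\delta(x)\tau$. By \eqref{eq:order}, the quadrant $p+[0,\infty)^2$ does not meet $\Omega_N$. Take polar coordinates $(r,\varphi)$ at $p$, with $\varphi=0$ in the direction $-\tau$. On $\Omega_N$ we have
\[
|\varphi|\le\varphi_0:=\max\{\tfrac{\pi+\beta}2,\pi-\tfrac\beta2\}<\pi .
\]
Fix $\gamma\in(\frac12,\frac{\pi}{2\varphi_0})$ and $\lambda\in(0,1)$ with $\lambda\gamma>\frac12$, and note that $\gamma<1$. The harmonic function $H=r^\gamma\cos\gamma\varphi$ is comparable to $r^\gamma$ on $\Omega_N$. Hence
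\[
-\Delta H^\lambda=\lambda(1-\lambda)H^{\lambda-2}|\nabla H|^2\ge c_1>0,
\]
with $c_1$ independent of $x$.

The vector $\nabla H(y)$ has polar angle $(1-\gamma)\varphi$, so it is a nonnegative combination of $-\tau$ and $y-p$. Both vectors have nonnegative outer normal component on the two sides of $\CC$. Thus $\partial H^\lambda/\partial n\ge0$ there. For $\eta>0$, the function $(u-CH^\lambda-\eta)^+$ has compact support in $\Omega_N$. Using it as a test function, with $Cc_1\ge\sup|f(u)|$, we find that it vanishes. Therefore $u(y)\le C|y-p|^{\lambda\gamma}$.

Near the vertex, $\nabla u$ is bounded by assumption. Elsewhere, apply the interior gradient estimate in a ball about $x$ of radius comparable to $\delta(x)$, using \eqref{eq:ball} and, if necessary, an even reflection across one side. This gives the claim with $\theta=1-\lambda\gamma$.
\end{proof}

Along segments of $\Omega^+$ parallel to $\tau$, the function $\delta$ decreases with unit speed. Hence $\delta^{-2\theta}$ is integrable, and $u\in H^1(\CC)$. We need the following refinement.

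\begin{lma}\label{lma:tail}
Let $N_\eta=\{x\in\Omega^+:\ x_2<2\eta\text{ or }-x\cdot\nu<2\eta\}$. Then
\[
\limsup_{\eta\to0}\frac1\eta\int_{N_\eta\cap\{\delta<\rho\}}\delta^{-2\theta}\le C\rho^{1-2\theta}\qquad\text{for all }\rho>0 .
\]
\end{lma}

\begin{proof}
In the strip along $\Gamma_N^+$, integrate along lines parallel to $\tau$. In the strip along the axis, the bound $g(t)\ge g(0)-Mt$ gives $\delta(x)\ge c_2(g(0)-x_1-Mx_2)$ for some $c_2>0$. So the part where $g(0)-x_1\ge4M\eta$ contributes at most $C\rho^{1-2\theta}$. The remaining part has diameter $O(\eta)$. Integration along lines parallel to $\tau$ shows that it contributes $O(\eta^{1-2\theta})$.
\end{proof}

\subsection{The zero set of the derivatives}

\begin{prop}[\cite{HW53}]\label{prop:HW}
Let $z\not\equiv0$ be a weak solution of $\Delta z+Q(x)z=0$ in a connected open subset of $\R^2$, with $Q$ bounded. Then $z\in C^1$, and the points where $z$ and $\nabla z$ both vanish are isolated.
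\end{prop}

Since $f$ is locally Lipschitz, $u-\bar u$ and all directional derivatives of $U$ solve equations of this type.

\begin{lma}\label{lma:morse}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item None of $U_1$, $U_2$, $U_\tau$ vanishes on a nonempty open subset of $\Omega$, and $U$ does not vanish on a segment of $\Gamma_N^+$.
\item Let $i\in\{1,2\}$. On almost every line parallel to $e_i$, we have $U_{ii}\neq0$ at every point of $\Omega$ where $U_i=0$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) A ray from a point of $\Omega^+$ in the direction $e_1$ or $\tau$ leaves $\Omega$ through $\Gamma_D$. Hence $U_1\not\equiv0$ and $U_\tau\not\equiv0$, and Proposition \ref{prop:HW} applies to both. If $U_2\equiv0$, the Neumann condition would force $U_1=0$ for $x_1<\kappa b$, which is impossible. If $U$ vanished on a segment of $\Gamma_N^+$, the even reflection of $U_\tau$ would vanish there together with its gradient, contrary to Proposition \ref{prop:HW}.

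(b) The zero set of $U_i$ is the union of a countable set and a one-dimensional $C^1$ manifold. By Sard's theorem, almost every line parallel to $e_i$ avoids the former and is transversal to the latter.
\end{proof}

\section{The lower envelopes}\label{sec:env}

\subsection{The definition and pointwise properties}
For $x\in\overline{\CC^+}$ define
\[
v(x)=\min_{|t|\le x_2}u(x_1,t),\qquad w(x)=\min_{\kappa x_2\le t\le x_1}v(t,x_2),\qquad \ell(x_2)=v(\kappa x_2,x_2).
\]
Thus $w(x)$ is the minimum of $u$ over the rectangle $[\kappa x_2,x_1]\times[-x_2,x_2]$. We have $0\le w\le v\le\min\{u,\bar u\}$ and $w\le\ell$. The function $v$ is nonincreasing in $x_2$, and $w$ is nonincreasing in $x_1$.

We can also write
\[
w(x)=\min\big\{u\big(rx_1+(1-r)\kappa x_2,\ \sigma x_2\big):\ 0\le r\le1,\ |\sigma|\le1\big\},
\]
and the same formula with $r=1$ gives $v$. So $v$ and $w$ are continuous, vanish outside $\Omega_N$, and are locally Lipschitz in $\Omega_N\cap\overline{\CC^+}$. By \eqref{eq:order} and Lemma \ref{lma:grad},
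\begin{equation}\label{eq:gradvw}
|\nabla v|+|\nabla w|\le C\delta^{-\theta}\quad\text{a.e. in }\Omega^+ .
\end{equation}
In particular $v,w\in H^1(\CC^+)$.

\begin{lma}\label{lma:point}
Let $v$ and $w$ be differentiable at $x\in\Omega^+$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\nabla v(x)=(u_1(x_1,t),-|u_2(x_1,t)|)$ for some $|t|\le x_2$. Moreover, either $v_2(x)=0$, or $\nabla v(x)=\nabla U(x)$ for some $U$.
\item If $w(x)=v(x)$, then $\nabla w(x)=\nabla v(x)$. If $w(x)<v(x)$, then $w_1(x)=0$ and
\[
c\,w_2^-(x)\le\max\{|U_\nu(t,x_2)|:\ \kappa x_2\le t\le x_1,\ U\in\{u,\bar u\}\}.
\]
In both cases $w_1w_2\ge0$ at $x$.
\item If $w(x)<\ell(x_2)$, then $w_2(x)\le0$.
\end{enumerate}
Furthermore, in the sense of distributions,
\begin{equation}\label{eq:super}
-\Delta v\ge f(v)\ \text{ in }\Omega^+,\qquad -\Delta w\ge f(w)\ \text{ in }\Omega^+\cap\{w<\ell\}.
\end{equation}
\end{lma}

\begin{proof}
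For any $x\in\Omega^+$, write $v(x)=U(y)$ with $y_1=x_1$ and $0\le y_2\le x_2$. Then
\begin{equation}\label{eq:touch}
v(x')\le U(y+x'-x)\quad\text{for $x'$ near $x$, with equality at }x'=x .
\end{equation}
So $\nabla v(x)=\nabla U(y)$ at points of differentiability. Minimality gives $U_2(y)\le0$, with equality if $y_2<x_2$. This proves (a).

In (b), the case $w(x)=v(x)$ follows from $w\le v$. Let $w(x)<v(x)$. Then $w$ is locally independent of $x_1$, and $w(x)=U(y)$ with $\kappa x_2\le y_1<x_1$ and $0\le y_2\le x_2$. For small $h>0$ we have $w(x-he_2)\le U(y-he_2)$, whence $w_2(x)\ge U_2(y)$. If $y_2<x_2$, then $U_2(y)=0$. If $y_2=x_2$, then $U_1(y)\ge0$ gives $cU_2(y)\ge U_\nu(y)$. This proves (b).

Now let $w(x)<\ell(x_2)$. Then $w(x)=U(y)$ with $\kappa x_2<y_1\le x_1$ and $0\le y_2\le x_2$. The point $y$ stays in the rectangle when $x_2$ increases slightly, which proves (c). Also, \eqref{eq:touch} holds with $w$ in place of $v$.

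Finally, let $z$ be $v$ or $w$, on the corresponding open set in \eqref{eq:super}. Choose locally $\Theta\in C^2$ with $\Delta\Theta=f(z)$. By \eqref{eq:touch}, $z+\Theta$ is touched from above at each point by a $C^2$ function whose Laplacian vanishes at that point. Hence $z+\Theta$ is superharmonic.
\end{proof}

\subsection{The comparison of fluxes}
The test function in the next lemma need not vanish on $\Gamma_D$. All integrals are taken over $\CC^+$.

\begin{lma}\label{lma:flux}
Let $(z,e)$ be $(v,e_2)$ or $(w,e_1)$, let $\zeta=U-z$, and let $0\le\phi\in C_c^\infty(\CC^+)$. Then
\[
\int(J_e[U]-J_e[z])\cdot\nabla\phi\ \ge\ \limsup_{h\downarrow0}E_h,\qquad
E_h=\frac1{2h}\int\phi\,|\nabla\zeta-\nabla\zeta(\cdot-he)|^2 .
\]
\end{lma}

\begin{proof}
For small $h>0$, set $D^\pm\psi=\pm(\psi(\cdot\pm he)-\psi)/h$.

\textbf{Step 1}. We claim that
\begin{align}
\int\nabla U\cdot\nabla(\phi D^+\zeta)&=\int f(U)\,\phi D^+\zeta,\label{eq:t1}\\
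\int\nabla\zeta\cdot\nabla(\phi D^-z)&\ge\int(f(U)-f(z))\,\phi D^-z.\label{eq:t2}
\end{align}
If $x\in\operatorname{supp}\phi\setminus\Omega$, then $x+he\notin\Omega$ by \eqref{eq:order}. So the continuous function $\phi D^+\zeta$ vanishes outside $\Omega$ and belongs to $H_0^1(\Omega)$. This gives \eqref{eq:t1}.

For \eqref{eq:t2}, put $\psi=-\phi D^-z\ge0$ and $\chi_\eta(t)=\min\{1,(t/\eta-1)^+\}$. The function $(\psi-\eta)^+\chi_\eta(\zeta)$ has compact support in $\Omega^+$. If $z=w$, its support also lies in $\{w<\ell\}$, because $\psi(x)>0$ implies $w(x)<w(x-he_1)\le\ell(x_2)$. We may therefore use it in the inequality $-\Delta\zeta\le f(U)-f(z)$ given by \eqref{eq:super}. Dropping the nonnegative term containing $\chi_\eta'$, we get
\[
\int\chi_\eta(\zeta)\nabla\zeta\cdot\nabla(\psi-\eta)^+\le\int(f(U)-f(z))(\psi-\eta)^+\chi_\eta(\zeta).
\]
Here $\zeta\ge0$, and both $\nabla\zeta$ and $f(U)-f(z)$ vanish a.e. on $\{\zeta=0\}$. Letting $\eta\to0$ yields \eqref{eq:t2}.

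\textbf{Step 2}. We add \eqref{eq:t1} and \eqref{eq:t2} and let $h\to0$. The right-hand side tends to
\[
\int\phi\,(f(U)U_e-f(z)z_e)=-\int\phi_e\,(F(U)-F(z)).
\]
On the left, the terms containing $\nabla\phi$ tend to
\[
\int(\zeta_e\nabla U+z_e\nabla\zeta)\cdot\nabla\phi=\int(U_e\nabla U-z_e\nabla z)\cdot\nabla\phi .
\]
In the other terms we sum by parts, and use the identity
\[
2\nabla\zeta\cdot\nabla D^-\zeta=D^-|\nabla\zeta|^2+h^{-1}|\nabla\zeta-\nabla\zeta(\cdot-he)|^2 .
\]
This gives
\begin{align*}
\int\phi\,(\nabla U\cdot\nabla D^+\zeta+\nabla\zeta\cdot\nabla D^-z)
&=-\int\phi\,\nabla\zeta\cdot\nabla D^-\zeta-\int\phi_e\nabla U\cdot\nabla\zeta+o(1)\\
&=-E_h+\frac12\int\phi_e\,(|\nabla z|^2-|\nabla U|^2)+o(1).
\end{align*}
In view of \eqref{eq:J}, the lemma follows.
\end{proof}

We draw two consequences from the term $E_h$. For $(z,e)$ as above, call $x\in\Omega^+$ a \emph{corner} of $z$ if $z(x-he)=z(x)$ for all small $h>0$, and
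\[
\limsup_{h\downarrow0}\frac{z(x+he)-z(x)}h<0 .
\]
Define the vector fields
\[
X^U=J_{e_2}[U]-J_{e_2}[v],\qquad Y^U=J_{e_1}[U]-J_{e_1}[w]-\tfrac12(w_2^+)^2e_1 .
\]

\begin{lma}\label{lma:corner}
For all $0\le\phi\in C_c^\infty(\CC^+)$,
\[
\int X^U\cdot\nabla\phi\ge0,\qquad\int Y^U\cdot\nabla\phi\ge0 .
\]
If both integrals vanish for all such $\phi$, then almost every vertical line contains no corner of $v$, and almost every horizontal line contains no corner of $w$.
\end{lma}

\begin{proof}
Write $E_h=E_h^1+E_h^2$ according to the two components of the gradient. Lemma \ref{lma:flux} for $v$ gives $\int X^U\cdot\nabla\phi\ge\liminf E_h^2$.

Now let $z=w$. We claim that
\begin{equation}\label{eq:corr}
\liminf_{h\downarrow0}E_h^2\ge\frac12\int(w_2^+)^2\phi_1 .
\end{equation}
By Fatou's lemma it suffices to prove this on almost every horizontal line. On almost every line with $\ell(x_2)=0$ we have $w_2=0$ a.e., so let $\ell(x_2)>0$. Then $w=\ell$ exactly on a segment $\kappa x_2\le x_1\le\xi$, where $(\xi,x_2)\in\Omega_N$. On almost every such line, $w_2=\ell'(x_2)$ a.e. for $x_1<\xi$, while $w_2\le0$ a.e. for $x_1>\xi$ by Lemma \ref{lma:point}(c). So the line contributes
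\[
\tfrac12\big(\ell'(x_2)^+\big)^2\phi(\xi,x_2)
\]
to the right side of \eqref{eq:corr}. Since $U_2$ is continuous at $(\xi,x_2)$, the interval $\xi<x_1<\xi+h$ contributes at least this much to the left side. This proves \eqref{eq:corr}. With Lemma \ref{lma:flux} we obtain $\int Y^U\cdot\nabla\phi\ge\liminf E_h^1$.

Suppose now that both integrals always vanish. By Fatou's lemma, for each $\phi$ and almost every line $L$ parallel to $e$,
\[
\liminf_{h\downarrow0}\frac1h\int_L\phi\,|\zeta_e-\zeta_e(\cdot-he)|^2=0 .
\]
This excludes a corner $x\in L$ with $\phi(x)>0$. Indeed, $U_e$ is continuous at $x$, $z_e=0$ just before $x$, and $\frac1h\int_0^hz_e(x+te)^2dt\ge(D^+z(x))^2$. A countable family of functions $\phi$ completes the proof.
\end{proof}

\section{The proof for $\alpha\le\pi$}\label{sec:sym}

\subsection{The balance of fluxes}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\phi_\eta(x)=\chi(x_2/\eta)\chi(-x\cdot\nu/\eta)$. Then $\nabla\phi_\eta=A_\eta e_2-B_\eta\nu$, where
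\[
A_\eta=\tfrac1\eta\chi'(x_2/\eta)\chi(-x\cdot\nu/\eta)\ge0,\qquad
B_\eta=\tfrac1\eta\chi(x_2/\eta)\chi'(-x\cdot\nu/\eta)\ge0 .
\]
All our fields vanish a.e. outside $\Omega$, so $\phi_\eta$ is admissible in Lemma \ref{lma:corner}.

\begin{prop}\label{prop:bal}
Almost every vertical line contains no corner of $v$, and almost every horizontal line contains no corner of $w$. Moreover,
\begin{equation}\label{eq:limits}
\lim_{\eta\to0}\int A_\eta w_1w_2=0,\qquad \lim_{\eta\to0}\int_{\{v_2=0\}}B_\eta v_1^2=0 .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
Z=\tfrac s2(X^u+X^{\bar u})+\tfrac c2(Y^u+Y^{\bar u})=\tfrac12(J_\tau[u]+J_\tau[\bar u])-W,
\]
where $W=sJ_{e_2}[v]+cJ_{e_1}[w]+\frac c2(w_2^+)^2e_1$. In Steps 1 and 2 the estimates hold a.e. The errors $o(1)$ are uniform on each set $\{\delta\ge\rho\}$, because $u\in C^1(\Omega_N)$.

\textbf{Step 1}. The axis. As $x_2\to0$, Lemma \ref{lma:point}(a) shows that $J_{e_2}[v]\cdot e_2$ and both functions $J_{e_2}[U]\cdot e_2$ differ by $o(1)$ from the value of $F(u)+\frac12(u_2^2-u_1^2)$ at $(x_1,0)$. Also $u_1u_2+\bar u_1\bar u_2=o(1)$. Hence
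\begin{equation}\label{eq:axis}
Z\cdot e_2=-c\,w_1w_2+o(1).
\end{equation}

\textbf{Step 2}. The Neumann side. We claim that, as $x\cdot\nu\to0$,
\begin{equation}\label{eq:wall}
-Z\cdot\nu\le-\tfrac{sc}2\,v_1^2\,\mathbf 1_{\{v_2=0\}}+o(1).
\end{equation}
Since $J_\tau[U]\cdot\nu=U_\tau U_\nu=o(1)$, we only have to bound $W\cdot\nu$. We use Lemma \ref{lma:point}(a) and (b).

If $w(x)=v(x)$, then $W=J_\tau[v]$ at $x$, so $W\cdot\nu=v_\tau v_\nu$. This equals $-sc\,v_1^2$ when $v_2=0$. Otherwise it equals $U_\tau U_\nu=o(1)$.

If $w(x)<v(x)$, then $w_1=0$, and
\[
W\cdot\nu=s\,v_2v_\nu-\tfrac{sc}2|\nabla v|^2+sc\,(F(v)-F(w))+\tfrac{sc}2(w_2^-)^2 .
\]
Here $v_2v_\nu$ is either $0$ or $U_2U_\nu=o(1)$. Also $w_2^-=o(1)$, and $v-w=o(1)$ because $v=w$ on $\Gamma_N^+$. This proves \eqref{eq:wall}.

\textbf{Step 3}. We multiply \eqref{eq:axis} by $A_\eta$ and \eqref{eq:wall} by $B_\eta$, and integrate. The set $\{\delta<\rho\}$ is controlled by Lemma \ref{lma:grad}, \eqref{eq:gradvw} and Lemma \ref{lma:tail}. Letting $\eta\to0$ and then $\rho\to0$, we get
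\[
\limsup_{\eta\to0}\Big(\int Z\cdot\nabla\phi_\eta+c\int A_\eta w_1w_2+\frac{sc}2\int_{\{v_2=0\}}B_\eta v_1^2\Big)\le0 .
\]
The three terms are nonnegative, so each tends to zero. This gives \eqref{eq:limits}.

If $\phi\in C_c^\infty(\CC^+)$ and $0\le\phi\le1$, then $\phi\le\phi_\eta$ for small $\eta$. Hence $0\le\int Z\cdot\nabla\phi\le\int Z\cdot\nabla\phi_\eta\to0$. So all the integrals in Lemma \ref{lma:corner} vanish, and the assertion on corners follows.
\end{proof}

\subsection{The symmetry and monotonicity}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\mu(t)=\ell(t/\kappa)$ be the minimum of $u$ over the section $\overline\CC\cap\{x_1=t\}$. Consider the open set
\[
\mathcal I=\big\{t:\ v<\min\{u,\bar u\}\text{ at some point of }\Omega^+\cap\{x_1=t\}\big\}.
\]

\textbf{Step 1}. On $\mathcal I$, the minimum $\mu$ is positive, locally constant, and attained in $\Omega$.

Suppose that $v<\min\{u,\bar u\}$ on $I\times\{h\}\subset\Omega^+$, where $I$ is a nondegenerate compact interval. Note that $v>0$ there. Take $t\in I$ such that the line $x_1=t$ contains no corner of $v$ and satisfies Lemma \ref{lma:morse}(b) for $u$ and $\bar u$.

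Assume that $v(t,h)>\mu(t)$. Let $h'$ be the largest number with $v(t,h')=v(t,h)$. Then $h<h'<t/\kappa$ and $(t,h')\in\Omega^+$. For some $U$, we have $U(t,\cdot)\ge v(t,h)$ on $[0,h']$, while $U(t,\cdot)<v(t,h)$ at points arbitrarily close to $h'$. So $U(t,h')=v(t,h')$, and $h'$ is not a strict local extremum of $U(t,\cdot)$. Hence $U_2(t,h')<0$. Since $v\le U$, the point $(t,h')$ is a corner, a contradiction.

Thus $v(t,x_2)=\mu(t)$ for $h\le x_2\le t/\kappa$, first for almost all $t\in I$ and then, by continuity, for all $t\in I$. In particular $\mu(t)$ is positive and attained in $\Omega$. In this region $v_2=0$ and $v_1=\mu'$, so the second limit in \eqref{eq:limits} gives $\mu'=0$ a.e. on $I$.

\textbf{Step 2}. $u>0$ on $\Gamma_N$.

Let $t\in(0,\kappa b)\setminus\mathcal I$ and $q=(t,t/\kappa)$. Then $\mu(t)=U(q)$ for some $U$, and minimality gives $sU_\tau(q)=U_2(q)\le0$. Since $\mu\le U$ along $\Gamma_N^+$, the upper right Dini derivative of $\mu$ at $t$ is nonpositive. Together with Step 1, this shows that $\mu$ is nonincreasing.

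If $\mu$ had a zero in $[0,\kappa b)$, then $u\bar u$ would vanish on a segment of $\Gamma_N^+$. So would $u$ or $\bar u$, on a smaller segment. This contradicts Lemma \ref{lma:morse}(a).

\textbf{Step 3}. $u$ is even in $x_2$.

Let $T$ be the set of $t\in(0,g(0))$ such that $u_1(t,0)<0$ and $u(t',0)>u(t,0)$ for $0\le t'<t$. This set is open. It is nonempty, since by Step 2 and Sard's theorem $u(\cdot,0)$ has a regular value in $(0,u(0))$, and the first point where this value is taken lies in $T$.

Let $t\in T$ and suppose $u_2(t,0)\ne0$. By Lemma \ref{lma:point}(a), $v_1$ and $v_2$ are negative and bounded away from zero a.e. in some rectangle $[t-r,t+r]\times[0,r]$. By continuity, for $x$ close to $(t,0)$ we also have $v(t',x_2)>v(x)$ whenever $\kappa x_2\le t'\le t-r$. Hence $w=v$ near $(t,0)$, which contradicts the first limit in \eqref{eq:limits}.

Therefore $u-\bar u$ and its gradient vanish on $T\times\{0\}$. Proposition \ref{prop:HW} gives $u\equiv\bar u$.

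\textbf{Step 4}. $u_2\le0$ in $\Omega^+$.

By Step 3, $t\in\mathcal I$ if and only if $u_2>0$ somewhere on $\Omega^+\cap\{x_1=t\}$. Suppose that $\mathcal I$ has a component $(\xi',\xi)$. By Step 1, $\mu$ equals a constant $m>0$ on $[\xi',\xi]$. For each $t\in(\xi',\xi)$ there is a point $y^t\in\Omega$ with $y_1^t=t$, $y_2^t\ge0$ and $u(y^t)=m$. These points are local minima of $u$. It follows that $f(m)<0$, since otherwise the strong maximum principle would make $u$ constant near $y^t$, contrary to Lemma \ref{lma:morse}(a).

Let $q=(\xi,\xi/\kappa)$, which lies in $\Gamma_N^+$ because $m>0$. Since $\xi\notin\mathcal I$, the function $u(\xi,\cdot)$ is nonincreasing on $[0,\xi/\kappa]$, and so $u(q)=m$. Put $A=u_{\tau\tau}(q)$ and $B=u_{\nu\nu}(q)$. Then
\[
u_{\tau\nu}(q)=0,\qquad A+B=-f(m)>0 .
\]
Let $y^*$ be a limit point of $y^t$ as $t\uparrow\xi$.

\emph{Case 1}: $y^*=q$. Then $\nabla u(q)=0$. Along a subsequence, $(y^t-q)/|y^t-q|$ converges to a vector $\sigma$ in the kernel of $D^2u(q)$. Thus $\sigma\in\{\pm\tau,\pm\nu\}$. Since $\sigma\cdot e_1\le0$ and $\sigma\cdot\nu\le0$, we must have $\sigma=-\tau$. Hence $A=0$ and $B>0$. But then $u_\nu\ne0$ at all points of $\Omega$ near $q$, although $\nabla u(y^t)=0$.

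\emph{Case 2}: $y^*\ne q$. Then $u=m$ on the vertical segment $[y^*,q]$. So $\nabla u(q)=0$ and $s^2A+c^2B=u_{22}(q)=0$. Also $A\ge0$, because $u\ge m$ on $\Gamma_N^+$ just before $q$. Hence $A>0>B$. Now $u_2=su_\tau>0$ on $\Gamma_N^+$ just beyond $q$, so $\mathcal I$ contains an interval $(\xi,\xi+\eps)$. By Step 1, $\mu=m$ in a neighborhood of $\xi$. Thus $u\ge u(q)$ near $q$, contradicting $B<0$.

Both cases are impossible, so $\mathcal I$ is empty and $v=u$.

\textbf{Step 5}. Conclusion.

Now $w$ is the running minimum of $u$ along horizontal lines, and $w>0$ in $\Omega^+$ by Step 2. Take a horizontal line that contains no corner of $w$ and satisfies Lemma \ref{lma:morse}(b). Suppose that $w<u$ at a point of $\Omega^+$ on this line. The last point of the line where $w$ takes the same value lies in $\Omega^+$, and it is a corner by the argument of Step 1. This contradiction shows that $w=u$ on almost every line, hence everywhere. So $u_1\le0$ in $\Omega$.

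By Lemma \ref{lma:morse}(a) and the strong maximum principle, $u_1<0$ in $\Omega$ and $u_2<0$ in $\Omega^+$. Together with Step 3, this proves (i), (ii) and (iii).
\end{proof}

\section{The proof for $\alpha>\pi$}\label{sec:break}

We return to $\Sigma=\Sigma_{\alpha,\beta}$, with $O$ at the origin and $0<\beta<\pi<\alpha<2\pi$. Then $O\in\Sigma$. From now on, subscripts are only labels.

\subsection{The linear problem}
For $k>0$, let $\GG\omega$ be the weak solution of $(-\Delta+k^2)z=\omega$ in $\Sigma$ with homogeneous mixed boundary conditions. The operator $\GG$ is symmetric and preserves positivity. For each $r>1$ it maps $L^r(\Sigma)$ boundedly into some $W^{1,r_*}(\Sigma)$ with $r_*>2$ \cite{Gro89}, hence compactly into $C(\overline\Sigma)$. By duality,
\begin{equation}\label{eq:G}
\|\GG\omega\|_\infty\le C\|\omega\|_2,\qquad\|\GG\omega\|_2\le C\|\omega\|_1 .
\end{equation}
Let $G$ be the kernel of $\GG$, and write
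\[
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+R_1(x,y).
\]
The function $R_1$ is continuous on $\overline\Sigma\times\Sigma$. Put $u_0=\GG(k^2)$ and $h=1-u_0$. Then $u_0>0$ in $\Sigma$, $0\le h\le1$, $\Delta h=k^2h$, and $h=1$ on $\Gamma_D$.

We use the following form of Agmon's estimate \cite{Agm82}. Let $x\in\overline\Sigma$, and suppose that $\Delta z=k^2z$ in $\Sigma\cap B(x,r)$, with homogeneous mixed conditions on $\partial\Sigma\cap B(x,r)$. Then
\begin{equation}\label{eq:agmon}
|z(x)|\le e^{-kr+o(k)}\|z\|_{L^2(\Sigma\cap B(x,r))}\qquad\text{as }k\to\infty .
\end{equation}
To see this, fix $\vartheta<1$ and test the equation with $\chi^2e^{-2\vartheta k|y-x|}z$, where $\chi$ is a cutoff in $B(x,r)$ equal to $1$ on $B(x,\vartheta r)$. Local boundedness on $B(x,1/k)$ then gives $|z(x)|\le C_\vartheta\,k\,e^{-\vartheta^2kr}\|z\|_2$.

\begin{lma}\label{lma:lin}
There are $k,m_1>0$, a closed disc $K_1\subset\Sigma$, a closed segment $S$ in the open side $VP_+$, and a point $q\in S$ such that:
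\begin{enumerate}[label={\rm(\alph*)}]
\item the maximum of $u_0(p)+\frac{m_1}2R_1(p,p)$ over $K_1$ is not attained on $\partial K_1$;
\item for every $p\in K_1$, the function $u_0+m_1G(\cdot,p)$ is larger at $q$ than at both endpoints of $S$.
\end{enumerate}
\end{lma}

\begin{proof}
\textbf{Step 1}. The choice of parameters. Write $P=P_+$ and $d=\operatorname{dist}(O,\partial\Sigma)\le1$. There is a point $q$ in the open segment $VP$ with
\[
|q|<|V|,\qquad 1-2d<|q-P|-|q| .
\]
Indeed, if $\alpha<\pi+\beta$, take the foot of the perpendicular from $O$. Then $|q|=d$ and $d+|q-P|>1$. If $\alpha\ge\pi+\beta$, then $d=1$ and any point of the open segment will do. In either case the polar angle of $q$ lies in $(\alpha/2,\pi)$, so $\operatorname{dist}(q,\Gamma_D)=|q-P|$.

Fix $\lambda$ strictly between $1-2d$ and $|q-P|-|q|$, so that $\lambda>-1$, and put $m_1=e^{-\lambda k}$. Fix $\alpha'\in(\pi,\alpha)$. Choose $0<\rho<\min\{d/2,|\cos(\alpha'/2)|\}$ so small that $K_1=\overline{B(O,\rho)}$ lies in $V+\CC$ and
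\begin{equation}\label{eq:par}
\lambda+2d-4\rho>1,\qquad\lambda+|q|+2\rho<|q-P|,\qquad|q|+2\rho<|V| .
\end{equation}
The estimates below hold as $k\to\infty$, uniformly in $p\in K_1$. Let $\Phi(|x|)$ be the decaying fundamental solution of $-\Delta+k^2$. It is decreasing, and $\Phi(r)$ and $|\Phi'(r)|$ are both $e^{-kr+o(k)}$ for $r>0$.

\textbf{Step 2}. The proof of (a). Write $G(x,p)=(\chi\Phi)(|x-p|)+z_p(x)$, where $\chi$ is a cutoff supported in $[0,d-\rho)$ and equal to $1$ on $[0,d-2\rho]$. The energy estimate gives $\|z_p\|_2\le e^{-k(d-2\rho)+o(k)}$. By \eqref{eq:agmon} and \eqref{eq:par}, for large $k$,
\[
m_1|z_p(p)|\le e^{-k(\lambda+2d-4\rho)+o(k)}\le e^{-k},\qquad h(O)\le e^{-k+o(k)} .
\]
The difference $R_1(p,p)-z_p(p)$ does not depend on $p$. So (a) follows for large $k$ once we show that
\begin{equation}\label{eq:low}
h(p)\ge e^{-k\sqrt{1-\rho^2}+o(k)}\qquad\text{for }|p|=\rho .
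\end{equation}

Given such a $p$, there is $y=(\cos\varphi,\sin\varphi)$ with $|\varphi|\le\alpha'/2$ and $y\cdot p\ge\rho|\cos(\alpha'/2)|\ge\rho^2$. This is where $\alpha>\pi$ is essential. Then $|y-p|\le\sqrt{1-\rho^2}$. Take Cartesian coordinates $(t,t')$ centered at $y$, with the $t$-axis pointing towards $p$, and consider the rectangle
\[
-C_0\eta<t<T:=|y-p|+\eta,\qquad|t'|<\eta .
\]
For a fixed large $C_0$ and all small $\eta$, its side $t=-C_0\eta$ lies outside the unit disc. The rectangle itself lies in the half-plane $x_1>\cos(\alpha/2)$, where $\Sigma$ coincides with that disc. By the maximum principle, on its intersection with $\Sigma$,
\[
h\ge\frac{\sinh(k'(T-t))}{\sinh(k'(T+C_0\eta))}\cos\frac{\pi t'}{2\eta},\qquad k'=\sqrt{k^2+\frac{\pi^2}{4\eta^2}} .
\]
Since $\eta$ is arbitrarily small, \eqref{eq:low} follows.

\textbf{Step 3}. The proof of (b). Since $p\in V+\CC$, the outer normal derivative of $\Phi(|x-p|)$ is nonpositive on $\Gamma_N$. The maximum principle therefore gives
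\[
G(x,p)\ge\Phi(|x-p|)-\Phi(1-\rho)h(x).
\]
By \eqref{eq:agmon},
\[
h(q)\le e^{-k|q-P|+o(k)},\qquad G(V,p)\le e^{-k(|V|-\rho)+o(k)} .
\]
As $\lambda>-1$, the second inequality in \eqref{eq:par} now yields $G(q,p)\ge e^{-k(|q|+\rho)+o(k)}$. Using \eqref{eq:par} again, we find $m_1G(q,p)>h(q)+m_1G(V,p)$ for large $k$. So $u_0+m_1G(\cdot,p)$ is larger at $q$ than at $V$. It is also larger at $q$ than at $P$, where it vanishes. Fix $k$, and take the endpoints of $S$ close enough to $V$ and $P$.
\end{proof}

\subsection{The concentration of a single peak}
We keep the data of Lemma \ref{lma:lin} fixed. Let $K_2\subset(\Sigma\cup S)\cap\{x_2>0\}$ be a thin closed rectangle with side $S$, disjoint from $K_1$. Let $y^*$ be the mirror image of $y$ in the line $VP_+$. Even reflection shows that
\[
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+\frac1{2\pi}\log\frac1{|x-y^*|}+R_2(x,y),
\]
with $R_2$ continuous on $\overline\Sigma\times K_2$.

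For $j=1,2$ and $m>0$, let $\mathcal M_j(m)$ be the set of nonnegative $\omega\in L^2(\Sigma)$ that vanish outside $K_j$ and have integral $m$. For $\psi\in C(\overline\Sigma)$ and $\eps>0$ put
\[
I_\eps(\omega;\psi)=\int\psi\omega+\frac12\int\omega\,\GG\omega-\frac{\eps^2}2\int\omega^2 .
\]
By \eqref{eq:G} and the compactness of $\GG$, this functional has a maximizer in $\mathcal M_j(m)$. Every maximizer satisfies, with a multiplier $\Lambda$,
\begin{equation}\label{eq:EL}
\omega=\eps^{-2}(\psi+\GG\omega-\Lambda)^+\quad\text{in }K_j .
\end{equation}

\begin{lma}\label{lma:conc}
Fix $j$ and $m$. Along a sequence $\eps\to0$, let $\psi_\eps\to\psi$ uniformly, and let $\omega_\eps$ maximize $I_\eps(\cdot;\psi_\eps)$ in $\mathcal M_j(m)$, with multiplier $\Lambda_\eps$. Then $\Lambda_\eps\to\infty$. Along a subsequence, the sets
\[
\{x\in\overline\Sigma:\ \psi_\eps+\GG\omega_\eps\ge\Lambda_\eps/2\}\supset\operatorname{supp}\omega_\eps
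\]
shrink to a point $p$. This point maximizes $\psi(p)+\frac m2R_j(p,p)$ over $K_1$ if $j=1$, and over $S$ if $j=2$.
\end{lma}

\begin{proof}
Put $N=\eps\|\omega_\eps\|_2$ and $L=\log(1/\eps)$. When $j=1$, read $y^*$ as $y$. Comparison with a constant density on a disc of radius $\eps$, or on a half-disc centered on $S$, gives
\begin{equation}\label{eq:lowI}
I_\eps(\omega_\eps;\psi_\eps)\ge\frac{jm^2}{4\pi}L-C .
\end{equation}
We have $\log\frac1r=L+\log^+\frac\eps r-\log^+\frac r\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int\log^+\frac{\eps}{|x-y|}\,\omega_\eps(y)\,dy\le CN\qquad\text{for all }x\in\R^2 .
\end{equation}
Therefore
\[
I_\eps(\omega_\eps;\psi_\eps)\le\frac{jm^2}{4\pi}L+C+CN-\frac{N^2}2-\frac1{4\pi}\iint\log^+\frac{|x-y^*|}\eps\,\omega_\eps(x)\omega_\eps(y).
\]
So $N$ and the double integral are bounded. Along a subsequence, $\omega_\eps$ thus converges to a point mass at some $p\in K_j$ with $p=p^*$.

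By \eqref{eq:EL} and \eqref{eq:lowI},
\[
m\Lambda_\eps=2I_\eps(\omega_\eps;\psi_\eps)-\int\psi_\eps\omega_\eps\ge\frac{jm^2}{2\pi}L-C .
\]
On the other hand, for $|x-p|\ge r>0$, \eqref{eq:CS} gives
\[
\GG\omega_\eps(x)\le C_r+CL\int_{|y-p|>r/2}\omega_\eps=o(L).
\]
Hence the sets in the statement shrink to $p$.

Finally, let $p'$ be an interior point of $K_1$ if $j=1$, or of the segment $S$ if $j=2$. For small $\eps$, the translate of $\omega_\eps$ by $p'-p$ belongs to $\mathcal M_j(m)$. The translation changes neither the $L^2$ norm nor the logarithmic terms. Comparing the two values of $I_\eps$ and letting $\eps\to0$ proves the last assertion.
\end{proof}

\subsection{The solution with two peaks}

\begin{proof}[Proof of Theorem \ref{thm:break}]
\textbf{Step 1}. The first peak. By Lemmas \ref{lma:lin} and \ref{lma:conc}, we can fix $\sigma,\eps_1>0$ with the following property. If $\omega$ is any maximizer of $I_{\eps_1}(\cdot;u_0)$ in $\mathcal M_1(m_1)$, with multiplier $\Lambda$, then $\Psi=u_0+\GG\omega$ satisfies
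\begin{equation}\label{eq:one}
\Psi\le\Lambda-2\ \text{ in }\Sigma\setminus K_1,\qquad\Psi(q)\ge\max_{\partial S}\Psi+2\sigma .
\end{equation}
Here $\partial S$ is the pair of endpoints of $S$.

\textbf{Step 2}. The coupled problem. For $0<m_2<m_1$ and $\eps_2>0$, let $(\omega_1,\omega_2)$ maximize
\[
I_{\eps_1}(\omega_1;u_0)+I_{\eps_2}(\omega_2;u_0)+\int\omega_1\,\GG\omega_2
\]
under the constraints
\[
0\le\omega_1\in L^2(\Sigma),\qquad\int_\Sigma\omega_1=m_1,\qquad\int_{\Sigma\setminus K_1}\omega_1\le m_2,\qquad\omega_2\in\mathcal M_2(m_2).
\]
A maximizer exists as before. Put $\psi=u_0+\GG\omega_1$ and $u=\psi+\GG\omega_2$. Moving mass within $K_1$, or into $K_1$, gives a constant $\Lambda_1$ with
\begin{equation}\label{eq:EL1}
\omega_1\le\eps_1^{-2}(u-\Lambda_1)^+\quad\text{in }\Sigma .
\end{equation}
Equality holds in $K_1$. It holds in all of $\Sigma$ if $\int_{\Sigma\setminus K_1}\omega_1<m_2$.

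By \eqref{eq:G}, $\|\GG\omega_2\|_2\le Cm_2$. Maximality in $\omega_1$ therefore bounds $\|\omega_1\|_2$ independently of $m_2$ and $\eps_2$. Now let $m_2\to0$, with arbitrary $\eps_2$. Along a subsequence, $\omega_1$ converges weakly to a maximizer $\omega$ from Step 1. Then $\psi\to\Psi$ uniformly and $u\to\Psi$ in $L^2$. Since
\[
\int_{K_1}(u-\Lambda_1)^+\to\eps_1^2m_1=\int_{K_1}(\Psi-\Lambda)^+,
\]
we also have $\Lambda_1\to\Lambda$. By \eqref{eq:one}, for all small $m_2$ and all $\eps_2$,
\begin{equation}\label{eq:two}
\psi\le\Lambda_1-1\ \text{ in }\Sigma\setminus K_1,\qquad\psi(q)\ge\max_{\partial S}\psi+\sigma .
\end{equation}
From \eqref{eq:EL1} and \eqref{eq:two},
\[
\int_{\Sigma\setminus K_1}\omega_1\le\eps_1^{-2}\int(\GG\omega_2-1)^+\le\eps_1^{-2}\|\GG\omega_2\|_2^2\le Cm_2^2 .
\]
Fix $m_2$ so small that \eqref{eq:two} holds, $Cm_2<1$, and $m_2\max|R_2|<\sigma$. Then \eqref{eq:EL1} is an equality throughout $\Sigma$, for every $\eps_2$.

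\textbf{Step 3}. The second peak. Let $\eps_2\to0$. The functions $\psi$ converge uniformly along a subsequence, and $\omega_2$ maximizes $I_{\eps_2}(\cdot;\psi)$ in $\mathcal M_2(m_2)$. Let $\Lambda_2$ be its multiplier. By \eqref{eq:two} and the choice of $m_2$, the point $p\in S$ given by Lemma \ref{lma:conc} is not an endpoint of $S$. So $K_2$ is a neighborhood of $p$ in $\overline\Sigma$, and for a suitable small $\eps_2$,
\begin{equation}\label{eq:asym}
\emptyset\ne\{u>\Lambda_2\}\subset K_2\subset\{x_2>0\}.
\end{equation}
In particular, $\omega_2=\eps_2^{-2}(u-\Lambda_2)^+$ in all of $\Sigma$. Hence $u\ge u_0$ is a weak solution of \eqref{eq:main} with
\[
f(t)=k^2(1-t)+\eps_1^{-2}(t-\Lambda_1)^++\eps_2^{-2}(t-\Lambda_2)^+ .
\]
It is H\"older continuous on $\overline\Sigma$, and therefore $C^2$ in $\Sigma$ and up to the open Neumann sides. At a Neumann corner of angle less than $\pi$, a weak solution with bounded Laplacian belongs to $W^{2,r}$ for some $r>2$ \cite[Chapter 4]{Gri85}. So $u$ is also $C^1$ at $V$. By \eqref{eq:asym}, it is not even in $x_2$.
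\end{proof}

\end{document}
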